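\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\O}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddim}{\mathbf{ddim}}

\title{Fast Diverse Nearest Neighbor Search by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-diverse nearest neighbor search, every data point has a color, and a query asks for $k$ approximately closest points, no two of the same color. Chen, Nagawanshi, Xie, Xu, Zhou, and Zhou [2026] reduced this problem to ordinary $c$-approximate nearest neighbor search. Their reduction multiplies the space by $\O{\log k}$. It multiplies the query time by $\O{k\log k}$ in general metric spaces and by $\mathcal{O}(k^{1-1/c^2-o(1)}\log k)$ in Euclidean spaces.

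We give a simpler proof of their theorem. We split the colors at random into $4k$ buckets and repeat this $\O{\log k}$ times. The analysis starts from an optimal solution, and whenever one of its points is alone in a bucket, exchanges that point for the answer of the bucket. Correctness then takes one union bound, and the time and space bounds need no probability. The argument also covers solutions with up to $k'$ points per color, where it removes a factor of about $(k')^{1/c^2}$ from their Euclidean query time.
\end{abstract}

\section{Introduction}

Nearest neighbor search asks us to store a set of points of a metric space so that a point close to a query $q$ can be found quickly. Most data structures with provable guarantees, such as locality-sensitive hashing (LSH) \cite{IM98,AI08} and DiskANN as analyzed in \cite{IX23}, solve the following approximate version.

\begin{definition}[The $c$-ANN problem]
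A $c$-ANN structure for a set $Q$ answers a query $q$ with at most one point of $Q$. If some point of $Q$ is within distance $r$ of $q$, it must answer with a point within distance $cr$ of $q$.
\end{definition}

When several results are wanted, it is often important that they come from different sources, such as different sellers or websites. This is modeled by coloring the points \cite{AIK25}.

\begin{definition}[The $k$-diverse $c$-ANN problem]
\label{def:div}
Store a set $P$ of $n$ colored points so as to answer the following queries. If $P$ has $k$ points of distinct colors within distance $r$ of $q$, return $k$ points of $P$ of distinct colors within distance $cr$ of $q$.
\end{definition}

In both problems, success probabilities refer to a fixed query. One may fix $r$ in advance or ask for the guarantee at every $r$. Our reduction never looks at $r$, so it works in both settings.

Abbar et al.\ \cite{AAI13} built diversity into LSH. Anand et al.\ \cite{AIK25} built it into DiskANN, with query time quadratic in $k$. Chen et al.\ \cite{CNX26} then obtained near-linear and even sublinear dependence on $k$ by a black-box reduction. They form $\O{k\log k}$ buckets, put each color in each bucket with probability $1/k$, and keep a $c$-ANN structure for every bucket. For uncolored points, a similar sampling reduction appears earlier in \cite{TVD18}, where it is credited to Har-Peled, with an explanation by Sidiropoulos.

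The proof in \cite{CNX26} is the only one of their theorem that we know. It follows the coupon collector: it bounds the expected wait for the $j$-th color for each $j$, sums a harmonic series, and applies Markov's inequality. Since the total size of the buckets is random, the time and space need further probabilistic estimates. This leads us to ask:
\begin{center}
\emph{Can the same bounds be proved with a single union bound?}
\end{center}
We show that they can.

\subsection{Our Results}

As in \cite{CNX26}, the \emph{overhead} is the factor by which a cost exceeds that of the underlying $c$-ANN structure on all of $P$. Our contribution is a new proof of their main theorem \cite[Theorems 1.3 and 2.1]{CNX26}.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
The $k$-diverse $c$-ANN problem can be solved with probability $0.99$, with space overhead $\O{\log k}$ and with query time overhead
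\begin{itemize}
\item $\mathcal{O}(k^{1-1/c^2-o(1)}\log k)$ in Euclidean spaces;
\item $\O{k\log k}$ in general metric spaces.
\end{itemize}
\end{theorem}

The proof consists of Lemmas~\ref{lem:correct} and~\ref{lem:cost}. Besides linear-time selection, it relies only on the standard uncolored $c$-ANN structures against which the overheads are measured. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{6.2cm}|p{5.6cm}|}\hline
\textbf{Step} & \textbf{\cite[Appendix B]{CNX26}} & \textbf{This paper}\\\hline\hline
Correctness & $k$ waiting times, harmonic sum, Markov & exchange, union bound\\\hline
Query time & expected bucket size, Jensen, Markov & concavity, with sizes summing to $n$\\\hline
Space & Schur convexity of a moment, Markov & sizes sum to $n$\\\hline
\end{tabular}
\caption{The ingredients of the two proofs.}
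\label{tab:compare}
\end{table}

\subsection{Technical Novelties}

With \emph{exact} search in each bucket, the theorem would be easy. Take the closest point of each of the $k$ closest colors and call these points the targets. Ignoring ties, a bucket with exactly one target reports it, so a union bound over the targets suffices. With approximate search, such a bucket may report a substitute, and one color may substitute for several targets in different buckets. So isolating the targets from each other does not by itself give $k$ colors.

\textbf{Exchanging targets for answers.}
We recover the union bound by letting the targets change. Once a substitute is reported, it takes the place of its target, and later targets must be isolated from the updated solution. This solution always has exactly $k$ colors, so the same isolation estimate applies at every step. That a bucket with a target and no previously found color yields a new color was already used in \cite{CNX26}. Exchange arguments are classical, and \cite{AIK25} uses one to move a local search toward the optimum. Here it is the optimum that moves, and it does so only in the analysis.

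\textbf{Partitions in place of samples.}
Our buckets come in rounds, and each round partitions $P$. The bucket sizes in a round therefore add up to $n$, however skewed the colors are. This layout is borrowed from the Count-Min sketch \cite{CM05}. Random partitions of uncolored points have also been used for top-$k$ selection with exact minima \cite{CCD20} and for near neighbor search by group testing \cite{ECS21}.

\subsection{Notations}

We write $[m]=\{1,\dots,m\}$. The colors are the integers in $[N]$, where $k\le N\le n$, and $\chi(p)$ is the color of $p$. The aspect ratio $\Delta$ is the largest distance in $P$ divided by the smallest. The doubling dimension $\ddim$ is the least integer such that, for every ball centered in $P$, the points of $P$ in that ball can be covered by $2^{\ddim}$ balls of the ambient space of half the radius. Neither parameter increases when we pass to a subset of $P$. Logarithms in asymptotic bounds are taken to be at least $1$. In Euclidean and Hamming spaces, $c>1$ is a constant.

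\section{Randomized Algorithms for Diverse Nearest Neighbor Search}
\label{sec:alg}

Algorithm~\ref{alg:main} hashes the colors into $4k$ buckets in each round. With this many buckets, each point of a solution is alone in its bucket with probability at least $3/4$, so $\O{\log k}$ rounds give all $k$ points a chance to be exchanged. All random choices, including those inside the $c$-ANN structures, are independent. We state the guarantees here and prove them in Appendix~\ref{sec:proofs}.

\begin{algorithm}[ht]
\caption{Diversity search by color partitions}
\label{alg:main}
\begin{algorithmic}[1]
\Require A set $P$ of $n$ points with colors in $[N]$, and an integer $k\le N$
\Ensure A $k$-diverse $c$-ANN structure for $P$
\State $R\gets\lceil\log_2(100k)\rceil$
\For{each round $t\in[R]$}
\State Draw a uniformly random function $h_t:[N]\to[4k]$
\State Build a $c$-ANN structure on each nonempty bucket $\{p\in P: h_t(\chi(p))=b\}$, $b\in[4k]$
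\EndFor
\For{each query $q$}
\State Query every structure, and keep the closest answer of each color
\State \textbf{Return} the $k$ closest of the kept answers (or fail if there are fewer)
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
With the structures of Appendix~\ref{sec:ann}, Algorithm~\ref{alg:main} solves the $k$-diverse $c$-ANN problem (see Definition~\ref{def:div}) with probability at least $0.99$. For every choice of $h_1,\dots,h_R$, its costs are as follows.
\begin{itemize}
\item In $(\mathbb{R}^d,\ell_2)$: query time $\O{k^{1-\frac1{c^2}-o(1)}\log k\cdot dn^{\frac1{c^2}+o(1)}}$ and space $\O{\log k\cdot dn^{1+\frac1{c^2}+o(1)}}$.
\item In $(\{0,1\}^d,\ell_1)$: query time $\O{k^{1-\frac1c-o(1)}\log k\cdot dn^{\frac1c+o(1)}}$ and space $\O{\log k\cdot dn^{1+\frac1c+o(1)}}$.
\item In any metric space, for $c=\frac{\alpha+1}{\alpha-1}+\eps$ with $\alpha>1$ and $\eps>0$: query time
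\[\O{k\log k\cdot(4\alpha)^{\ddim}\log_\alpha\tfrac{\Delta}{(\alpha-1)\eps}\log\Delta}\]
and space $\O{\log k\cdot n(4\alpha)^{\ddim}\log\Delta}$.
\end{itemize}
\end{theorem}

The argument also handles the two variants in \cite{CNX26}. If $(1-\eps)k$ colors suffice, then $\log k$ becomes $\log\frac1\eps$, as it does there (see Appendix~\ref{sec:proofs}). If each color may appear $k'$ times, then the bounds of Theorem~\ref{thm:main} hold unchanged (see Appendix~\ref{sec:red}), whereas the Euclidean query time in \cite[Appendix C]{CNX26} has an extra factor $(k')^{1/c^2+o(1)}$.

\section{Conclusion}

Color bucketing works because a point of a solution that is alone in its bucket can be exchanged for any other point of that bucket. This fact and a union bound give the correctness of the reduction, and partitioning gives its costs. We do not resolve the questions of \cite{CNX26} on whether the $\O{k\log k}$ query overhead or the $\O{\log k}$ space overhead can be lowered.

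\appendix

\section{Algorithms for Standard Nearest Neighbor Search}
\label{sec:ann}

We use the same black boxes as \cite{CNX26}. Each returns a single point and ignores colors.

\paragraph{Euclidean and Hamming spaces.} Here we use LSH.

\begin{theorem}[\cite{IM98,AI08}]
\label{thm:lsh}
Let $\rho=1/c^2$ in $(\mathbb{R}^d,\ell_2)$ and $\rho=1/c$ in $(\{0,1\}^d,\ell_1)$. Every set of $m$ points has a $c$-ANN structure with success probability $0.99$, query time $\O{dm^{\rho+o(1)}}$, and space $\O{dm^{1+\rho+o(1)}}$.
\end{theorem}

LSH is built for a fixed $r$. The version for every $r$ follows from \cite[Theorem 2.9]{HIM12}, which loses polylogarithmic factors in the costs and a factor $1+o(1)$ in $c$. The $o(1)$ in the exponent absorbs both losses.

\paragraph{General metric spaces.} Here we use DiskANN.

\begin{theorem}[\cite{IX23}]
\label{thm:diskann}
Let $\alpha>1$, $\eps>0$, and $c=\frac{\alpha+1}{\alpha-1}+\eps$. Every set of $m$ points with doubling dimension at most $\ddim$ and aspect ratio at most $\Delta$ has a deterministic $c$-ANN structure with query time $\O{(4\alpha)^{\ddim}\log_\alpha\frac{\Delta}{(\alpha-1)\eps}\log\Delta}$ and space $\O{m(4\alpha)^{\ddim}\log\Delta}$.
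\end{theorem}

\section{Missing Proofs in \texorpdfstring{Section~\ref{sec:alg}}{Section 2}}
\label{sec:proofs}

We begin with correctness.

\begin{lemma}
\label{lem:correct}
Algorithm~\ref{alg:main} answers each fixed query correctly with probability at least $0.99$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_k\in P$ have distinct colors and lie within distance $r$ of $q$. Put a token on each $s_i$. All tokens start out \emph{waiting}. In each round $t=1,\dots,R$, a waiting token moves to the answer of its bucket and \emph{settles} there for good, provided that
\begin{itemize}
\item[(a)] no other token, waiting or settled, is in this bucket, and
\item[(b)] the bucket answers with a point within distance $cr$ of $q$.
\end{itemize}
No token leaves its bucket during a round. So a token that has just moved is still alone in its bucket, and this bucket contains every point of its color. Hence the tokens always occupy $k$ distinct colors. If they all settle, then $k$ colors have an answer within distance $cr$, and the output is correct.

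Condition on the rounds before $t$, which fixes the positions of the tokens, and consider a token still waiting at $s_i$. Each other token has a different color, so it falls in the same bucket with probability $\frac1{4k}$. Thus (a) fails with probability at most $\frac14$. Whatever $h_t$ is, the bucket contains $s_i$, so (b) fails with probability at most $0.01$. The token therefore settles in round $t$ with probability at least $\frac12$. By a union bound, some token is still waiting after $R$ rounds with probability at most $k2^{-R}\le0.01$.
\end{proof}

Next we bound the costs.

\begin{lemma}
\label{lem:cost}
Let $0\le\sigma\le1$ and $\tau,\mu\ge1$. Suppose that on any $m\ge1$ points of $P$, the $c$-ANN structure uses space at most $\mu m^{1+\sigma}$, and finds its answer and the distance to it in time at most $\tau m^\sigma$. Then Algorithm~\ref{alg:main} has query time $\O{Rk^{1-\sigma}\cdot\tau n^\sigma}$ and space $\O{R\cdot\mu n^{1+\sigma}}$.
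\end{lemma}

\begin{proof}
In each round, the $\ell\le4k$ nonempty buckets have sizes $m_1+\dots+m_\ell=n$. By concavity of $x^\sigma$ and by $m_j\le n$, respectively,
\[
\sum_j m_j^\sigma\le\ell\,(n/\ell)^\sigma\le(4k)^{1-\sigma}n^\sigma
\qquad\text{and}\qquad
\sum_j m_j^{1+\sigma}\le n^{1+\sigma}.
\]
To form the output, record the closest answer of each color in an array of length $N\le n$, run linear-time selection \cite{BFP73} on the entries used, and clear them. This takes time $\O{Rk}$, which is within the bound since $k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Lemma~\ref{lem:correct}. For the costs, apply Lemma~\ref{lem:cost} with $R=\O{\log k}$. Theorem~\ref{thm:lsh} allows $\sigma=\rho+\eta$ and $\tau,\mu=\O{d}$ for every fixed $\eta\in(0,1-\rho]$. This gives query time $\O{k^{1-\rho-\eta}\log k\cdot dn^{\rho+\eta}}$ and space $\O{\log k\cdot dn^{1+\rho+\eta}}$, which proves the first two items. Theorem~\ref{thm:diskann} allows $\sigma=0$, which proves the third.
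\end{proof}

The main theorem is now proved. The rest of the paper gives further uses of the same argument.

\paragraph{The original sampling scheme.}
The tokens also show that \cite[Algorithm 1]{CNX26} is correct as it stands. Treat each sampled bucket as a round, in which a waiting token settles if it lies in the bucket and (a) and (b) hold. This has probability at least $0.99\cdot\frac1k(1-\frac1k)^{k-1}\ge\frac1{3k}$, so $\lceil3k\ln(100k)\rceil$ buckets suffice.

\paragraph{A relaxed definition.}
Suppose that only $\lceil(1-\eps)k\rceil$ points of distinct colors need to be returned, where $0<\eps<1$. After $R=\lceil\log_2(100/\eps)\rceil$ rounds, the expected number of waiting tokens is at most $\eps k/100$. By Markov's inequality, at least $(1-\eps)k$ tokens settle with probability at least $0.99$. So $\log k$ can be replaced by $\log\frac1\eps$ throughout Theorem~\ref{thm:main}.

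\section{Algorithms with Redundant Points}
\label{sec:red}

We now allow colors to repeat, as in \cite{AIK25,CNX26}.

\begin{definition}[The $(k,k')$-diverse $c$-ANN problem]
Let $1\le k'\le k\le n$, where $k$ may now exceed $N$. A set is $(k,k')$-diverse if it has $k$ points and at most $k'$ of any one color. If $P$ has such a subset within distance $r$ of $q$, we must return such a subset within distance $cr$ of $q$.
\end{definition}

We change Algorithm~\ref{alg:main} as follows. There are $R=\lceil64\ln(100k)\rceil$ rounds. In each round, every color is sent to one of $16\lceil k/k'\rceil$ \emph{groups} and every point receives one of $16k'$ \emph{labels}, uniformly and independently. A bucket consists of the points with a given group and a given label. At query time we discard repeated answers, keep the $k'$ closest answers of each color (or all, if there are fewer), and return the $k$ closest of these.

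\begin{theorem}
This algorithm solves the $(k,k')$-diverse $c$-ANN problem with probability at least $0.99$, within the time and space bounds of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Each round partitions $P$ into at most $512k$ buckets, and the output is again formed in time $\O{Rk}$ using arrays and selection. So the proof of Lemma~\ref{lem:cost} gives the costs.

For correctness, put tokens on a $(k,k')$-diverse set within distance $r$ of $q$. At the start of each round, call a color \emph{heavy} if it holds more than $k'/2$ tokens. At most $2k/k'$ colors are heavy. For the analysis only, \emph{mark} each token for this round independently with probability $1/32$. A marked waiting token settles on the answer of its bucket if (a) and (b) from the proof of Lemma~\ref{lem:correct} hold, and also
\begin{itemize}
\item[(c)] its group has no heavy color, except possibly its own, and
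\item[(d)] its group has fewer than $k'/2$ other marked tokens.
\end{itemize}
By (a), the tokens stay on distinct points. By (c), a heavy color receives no token from another color. By (d), at most $\lceil k'/2\rceil$ tokens move in any group, so a color that is not heavy ends the round with at most $\lfloor k'/2\rfloor+\lceil k'/2\rceil=k'$ tokens. Thus the tokens always occupy a $(k,k')$-diverse set. If they all settle, we keep at least $k$ answers within distance $cr$, and the output is correct.

Condition on the earlier rounds and fix a waiting token. The expected number of other tokens in its group is at most $(k'-1)+k\cdot\frac{k'}{16k}\le2k'$. By Markov's inequality, (a), (c), and (d) fail with probabilities at most
\[
\frac{2k'}{16k'}=\frac18,\qquad
\frac{2k}{k'}\cdot\frac{k'}{16k}=\frac18,\qquad
\frac{2k'/32}{k'/2}=\frac18,
\]
respectively, and (b) fails with probability at most $0.01$. The token's own mark is independent of these events, so it settles with probability at least $\frac1{32}\cdot\frac12=\frac1{64}$. Hence some token is still waiting at the end with probability at most $ke^{-R/64}\le0.01$.
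\end{proof}

\end{document}
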